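# Finite K-theory of crossed products and the maximal assembly map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuntz identified the left-hand side of the Baum–Connes conjecture with the strongly finite K-theory of the crossed product. He left open whether "strongly finite" can be replaced by "finite". We construct a long exact sequence for finite K-theory of every countable group, and we compute it, with arbitrary coefficients, for all Farrell–Jones groups. For these groups it is the direct sum of the left-hand side and the obstruction group of the *maximal* assembly map. Cuntz's theorem therefore extends to finite K-theory exactly when maximal assembly is bijective. The extension fails, with trivial coefficients, for $SL_3(\mathbb Z)$ and for every infinite hyperbolic group with property (T).

## 1. Introduction

Throughout, $\Gamma$ is a countable discrete group and $A$ is a separable $\Gamma$-C\*-algebra. Let $\lambda:A\rtimes\Gamma\to A\rtimes_r\Gamma$ be the map from the full to the reduced crossed product. Write
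$$\mu:K^{top}_*(\Gamma;A)\to K_*(A\rtimes\Gamma),\qquad \mu_r=\lambda_*\mu$$
for the maximal and reduced assembly maps. We put $A_s=A\otimes\mathcal K$ and $SA=C_0((0,1),A)$. The algebraic crossed product of a \*-algebra $R$ by $\Gamma$ is denoted $R[\Gamma]$.

### Known results

Cuntz [Cu, §4] considers pairs of projections with compact difference on countably generated $\Gamma$-graded Hilbert modules over $A\rtimes_r\Gamma$. He forms two groups of homotopy classes.

- In *finite K-theory* $K_*^{fin}(\Gamma;A)$, each projection has finitely many nonzero homogeneous components.
- In *strongly finite K-theory* $K_*^{sfin}(\Gamma;A)$, the whole C\*-algebra generated by these components has finite support.

His main theorem [Cu, 4.11] states that $K^{top}_*\cong K^{sfin}_*$, and that $\mu_r$ becomes the map forgetting the support condition. He also shows [Cu, 4.8] that
$$K_*^{fin}(\Gamma;A)\cong\varinjlim_F KK^\Gamma_*(\mathcal E_F,A),\tag{1}$$
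where the $\mathcal E_F$ are noncommutative flag complexes. He leaves open whether the natural map
$$\kappa:K_*^{top}(\Gamma;A)\cong K_*^{sfin}(\Gamma;A)\longrightarrow K_*^{fin}(\Gamma;A)$$
is bijective. He remarks that it is bijective for proper $A$, and proves a version for fixed truncations of the skeleton filtration [Cu, 4.13]. We use neither of these two facts.

The closest later result I know is due to Cortiñas and Tartaglia [CT]. For groups with the Haagerup property, they show that the algebraic K-theory of $A_s[\Gamma]$ agrees with the K-theory of the C\*-crossed product. That theory uses arbitrary idempotents, whereas Cuntz's uses self-adjoint ones. The recent counterexamples to the Baum–Connes conjecture [OA] concern $\mu_r$ rather than $\kappa$. I know of no earlier example where $\kappa$ is not bijective, and no computation of $K_*^{fin}(\Gamma;\mathbb C)$ for an infinite group with property (T).

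### New results

Let $GW$ denote the Grothendieck group of nonsingular hermitian forms, and put
$$G_n(\Gamma;A)=GW\big((S^nA)_s[\Gamma]\big).$$
The positive and negative parts of a form over the full crossed product give maps $\sigma_\pm:G_n\to K_n(A\rtimes\Gamma)$. A projection defines a positive and a negative form, which gives maps $\iota_\pm:K_n^{fin}\to G_n$ (see §2).

**Theorem A.** For every $\Gamma$ and $A$ there is a natural long exact sequence
$$\cdots\to K_{n+1}(A\rtimes\Gamma)\xrightarrow{\partial}K_n^{fin}(\Gamma;A)\xrightarrow{\iota_+}G_n(\Gamma;A)\xrightarrow{\sigma_-}K_n(A\rtimes\Gamma)\to\cdots$$

Call $\Gamma$ a *Farrell–Jones group* if it satisfies the K- and L-theoretic Farrell–Jones conjectures with coefficients in additive categories [BR]. This class is closed under subgroups. It contains hyperbolic groups [BLR, BL2], $GL_m(\mathbb Z)$ [BLRR] and $GL_m(\mathbb Q)$ [Rü]. It also contains CAT(0) groups, virtually solvable groups, lattices in almost connected Lie groups and mapping class groups; see [Lü].

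**Theorem B.** Let $\Gamma$ be a Farrell–Jones group and let $A$ be arbitrary.

1. The map $\alpha:K_n^{top}\oplus K_n^{top}\to G_n$ given by $\alpha(a,b)=\iota_+\kappa a+\iota_-\kappa b$ is bijective.
2. The map $\kappa$ is naturally split injective, so that $K_n^{fin}=K_n^{top}\oplus X_n$. The complement lies in an exact sequence
$$K_{n+1}^{top}\xrightarrow{\mu}K_{n+1}(A\rtimes\Gamma)\xrightarrow{\partial}X_n\longrightarrow K_n^{top}\xrightarrow{\mu}K_n(A\rtimes\Gamma).$$
It is naturally isomorphic to $K_{n+1}((\mathsf N\otimes A)\rtimes\Gamma)$, where $\mathsf N$ is the cone of the Dirac morphism. The forgetful map to $K_n(A\rtimes_r\Gamma)$ vanishes on $X_n$.
3. The graded map $\kappa$ is bijective if and only if the graded map $\mu$ is bijective.
4. If $\mu_r$ is bijective for $A$, then
$$K_n^{fin}(\Gamma;A)\cong K_n(A\rtimes_r\Gamma)\oplus K_{n+1}(\ker\lambda).$$

By [HK], Cuntz's theorem thus holds with "finite" in place of "strongly finite" for all Farrell–Jones groups with the Haagerup property. In general, his question has a negative answer.

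**Corollary C.** Let $\Gamma$ be any group with property (T) having an infinite quotient that embeds in a hyperbolic group or in $GL_m(\mathbb Q)$. Then
$$K_1^{sfin}(\Gamma;\mathbb C)\to K_1^{fin}(\Gamma;\mathbb C)$$
is not rationally surjective. In the linear case its cokernel has infinite rank.

Moreover, some projection in a matrix algebra over $\mathbb C[SL_3(\mathbb Z)\times\mathbb Z]$ has a class in $K_0^{fin}$ with no strongly finite representative.

Theorem A and Corollary C are unconditional. I do not prove Theorem B beyond Farrell–Jones groups. The main new step is Theorem 3.2, an exact sequence for arbitrary archimedean \*-algebras. The full crossed product appears because it detects sums of squares in the algebraic crossed product.

## 2. Projections and forms

We use the following standard results.

**(K1)** A split exact, $\mathcal K$-stable functor from C\*-algebras to abelian groups is homotopy invariant [Hi].

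**(K2)** Consider a split exact, homotopy invariant functor on separable $\Gamma$-C\*-algebras. Suppose it inverts the embeddings $A\otimes\mathcal K(H_1)\to A\otimes\mathcal K(H_1\oplus H_2)$ for nonzero separable $\Gamma$-Hilbert spaces $H_i$. Then it factors uniquely through $KK^\Gamma$. Natural transformations between such functors are natural on $KK^\Gamma$ [Th, Me].

**(K3)** Call an algebra *weakly contractible* if it is zero in $KK^H$ for every finite $H\le\Gamma$. Let $\langle CI\rangle$ be the localizing subcategory generated by the algebras induced from finite subgroups. There is an exact triangle $\mathsf P\to\mathbb C\to\mathsf N$ such that, for every $A$, the algebra $\mathsf P\otimes A$ lies in $\langle CI\rangle$ and $\mathsf N\otimes A$ is weakly contractible. The functor $K_*^{top}$ is homological, preserves countable direct sums, and vanishes on weakly contractible algebras. Both $\mu$ and $\mu_r$ are bijective on $\langle CI\rangle$ [MN].

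**(K4)** For groups with the Haagerup property, weakly contractible algebras are zero in $KK^\Gamma$, and $\mu$ is bijective [HK, MN].

### Three functors

All \*-algebras are complex. For unital $R$, let $U(R)$ be the Grothendieck group of projections in matrices over $R$. Here $p\sim q$ if $v^*v=p$ and $vv^*=q$ for some $v=qvp$. For general $R$, put $U(R)=\ker(U(R^+)\to U(\mathbb C))$, where $R^+$ is the unitization.

A *form* over unital $R$ is a finitely generated projective module with a nonsingular hermitian pairing. Let $R^{m,n}$ be the form $\operatorname{diag}(1_m,-1_n)$. Call a form *Euclidean* if it is an orthogonal summand of some $R^{m,0}$. Then $U(R)$ is the Grothendieck group of Euclidean forms, and $GW(R)$ is that of all forms. Define $\iota_\pm:U\to GW$ by multiplying the pairing by $\pm1$.

Every form is an orthogonal summand of some $R^{n,n}$, because $V\oplus(-V)$ is hyperbolic. Hence (compare [CV])
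$$GW(R)=U(D_1\otimes R),\qquad K_0(R)=U(D_2\otimes R).\tag{2}$$
Here $D_1=M_2(\mathbb C)$ has the involution given by adjoints on $\mathbb C^{1,1}$, and $D_2=\mathbb C^2$ has the involution $(a,b)^*=(\bar b,\bar a)$. We use (2) for nonunital algebras too. By the next lemma, this agrees with the usual definition by unitization.

**Lemma 2.1.**

(a) The functors $U$, $K_0$ and $GW$ are split exact, preserve directed unions, and invert the corner embeddings $R\to M_n(R)$.

(b) Every element of $U(R)$ is $[p]-[1_n]$, where $p$ is a projection over $R^+$ with scalar part $1_n$. This element vanishes if and only if, after adding identity and zero blocks, $p=w1_nw^*$ for a unitary $w$ with scalar part $1$.

(c) The functors $K_0$ and $GW$ are half exact.

*Proof.* If $v$ implements $p\sim q$, then the unitary
$$\begin{pmatrix}v&1-q\\1-p&v^*\end{pmatrix}$$
conjugates $p\oplus0$ to $q\oplus0$. Also $q\oplus(1-q)\sim1$. So over a unital algebra every class is $[p]-[1_n]$, and it vanishes exactly when $p$ and $1_n$ are stably unitarily conjugate.

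Let $\pi:R\to Q$ be a unital surjection with kernel $I$ and unital section $s$. If $\pi(p)=w1_nw^*$, then $s(w)^*ps(w)$ is a projection over $I^+$ with scalar part $1_n$. If such a projection equals $w1_nw^*$ with $w$ unitary over $R$, we can replace $w$ by $w\,s\pi(w)^*$, which lies over $I^+$ and has scalar part $1$. This proves (b) and, after unitizing, split exactness. The other assertions of (a) are clear for unital algebras and follow in general by split exactness.

For (c), the same argument applies once we know that each unitary $w$ over $D_i\otimes Q$ is a diagonal block of a block diagonal unitary that lifts. Let $a$ be an invertible lift of $w\oplus w^{-1}$, and put $b=(a^*)^{-1}$. The matrix
$$\tfrac12\begin{pmatrix}a+b&a-b\\a-b&a+b\end{pmatrix}$$
is invertible and preserves $\operatorname{diag}(1,-1)$. Each $D_i$ contains an invertible $z$ with $z^*z=-1$. Conjugating the matrix by $\operatorname{diag}(1,z)$ gives the required unitary lift. ∎

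Over a unital C\*-algebra $C$, spectral decomposition splits each form as $V_+\oplus V_-$, where $V_+$ and $-V_-$ are Hilbert modules. This gives the classical natural isomorphism [Ka]
$$(\sigma_+,\sigma_-):GW(C)\cong K_0(C)\oplus K_0(C).\tag{3}$$
It extends to nonunital $C$ by split exactness.

### Crossed products

A *local $\Gamma$-algebra* is a \*-algebra $I$ with $\Gamma$-action that is an increasing union of separable C\*-algebras $I_k$, with each $gI_k$ contained in some $I_l$. Its completion is $\bar I$. Tensor products, cones and extensions of local algebras mean unions of the corresponding C\*-algebraic objects. For $F\in\{U,K_0,GW\}$ and $n\ge0$, put
$$F_n^\Gamma(I)=F\big((S^nI)_s[\Gamma]\big).$$

**Proposition 2.2.** The functors $F_n^\Gamma$ are homotopy invariant. On C\*-algebras they factor through $KK^\Gamma$, and hence are 2-periodic. For $F=K_0$ and $F=GW$, extensions of local algebras give natural long exact sequences ending in degree $0$. In particular, these two functors are homological on $KK^\Gamma$.

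*Proof.* The functor $B\mapsto F((I\otimes B)_s[\Gamma])$ is split exact. It is stable because the corner embedding $\mathcal K\to\mathcal K\otimes\mathcal K$ is isomorphic to $\mathcal K\to M_2(\mathcal K)$. So (K1) gives homotopy invariance.

Let $\Gamma$ act on $H$ by $\pi$. The map $au_g\mapsto a\pi_gu_g$ identifies the algebraic crossed product of $A\otimes\mathcal K(H)$ with the one for the trivial action on $H$. This identification respects the embeddings in (K2), so (K2) applies.

The standard construction of the long exact sequence of a half exact homotopy functor [Bl, §21.4] uses only cones, cylinders and natural homotopies. It therefore applies to equivariant unions of extensions. ∎

**Proposition 2.3.** There is a natural isomorphism $K_n^{fin}(\Gamma;A)\cong U_n^\Gamma(A)$. If $c:U_n^\Gamma(A)\to K_n(A\rtimes\Gamma)$ is induced by completion, then $c\kappa=\mu$.

*Proof.* By suspension we may take $n=0$. Put $B=A\rtimes_r\Gamma$, $R=A_s[\Gamma]$ and $\mathcal M=M(A_s)[\Gamma]$.

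A graded Hilbert $B$-module $E$ is isomorphic to $E_1\otimes_AB$, where $E_1$ is its component at the neutral element. By Kasparov stabilization for $E_1$, it is a graded summand of $\ell^2\otimes B$. The finitely supported operators on $\ell^2\otimes B$ form $\mathcal M$, and the compact ones among them form $R$. Thus Cuntz's cycles are pairs $(p,q)$ of projections over $\mathcal M$ that agree modulo $R$.

The algebra $\mathcal D=\{(a,b)\in\mathcal M^2:a-b\in R\}$ is a split extension of $\mathcal M$ by $R$. Define
$$d(p,q)=[(p,q)]-[(q,q)]\in U(R)\subset U(\mathcal D).$$
This class is additive and does not depend on the embedding of $E$. Applying the construction to $C([0,1],A)$ and using Proposition 2.2 shows that it is homotopy invariant. So $d$ is a homomorphism $K_0^{fin}\to U(R)$. It is onto, since $d(p,1_n)=[p]-[1_n]$ for $p$ as in Lemma 2.1(b).

To prove injectivity, add the degenerate cycle $(1-q,1-q)$ to $(p,q)$ and conjugate by the symmetry
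$$v=\begin{pmatrix}q&1-q\\1-q&q\end{pmatrix}.$$
The path $\frac{1+v}2+e^{\pi it}\frac{1-v}2$ joins $v$ to $1$ within a fixed finite support. Hence each class has a representative $(p,1_n)$ with $p$ over $R^+$.

If $d(p,1_n)=0$, then stably $p=w1_nw^*$ as in Lemma 2.1(b). The usual rotation path from $w\oplus w^*$ to $1$ has fixed finite support and scalar part $1$. It joins the cycle to a degenerate one. So $d$ is bijective, and its inverse $[p]-[1_n]\mapsto(p,1_n)$ is natural.

Finally, $\lambda_*c$ is Cuntz's forgetful map, so $\lambda_*c\kappa=\lambda_*\mu$. For the coefficient algebra $\mathsf P\otimes A$ the map $\lambda_*$ is bijective, so $c\kappa=\mu$ there. The general case follows by naturality, since $K_*^{top}(\Gamma;\mathsf P\otimes A)\cong K_*^{top}(\Gamma;A)$. ∎

In particular, the map $\alpha$ of Theorem B is defined for every group, and
$$\sigma_+\alpha(a,b)=\mu(a),\qquad\sigma_-\alpha(a,b)=\mu(b).\tag{4}$$

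## 3. An exact sequence for archimedean \*-algebras

An element $a$ of a unital \*-algebra $R$ is *bounded* if $t-a^*a$ is a sum of hermitian squares for some real $t$. The bounded elements form a \*-subalgebra. The algebra $R$ is *archimedean* if all its elements are bounded. Then $M_n(R)$ is archimedean too, and $R$ has an enveloping C\*-algebra $C$.

In this section a bar denotes the image over $C$, and $a>0$ means positive and invertible. The archimedean Positivstellensatz (see [Oz]), applied to $M_n(R)$, says:

**(P)** If $a=a^*\in M_n(R)$ and $\bar a>0$, then $a=x^*x$ for some rectangular matrix $x$ over $R$.

An isometric map $f$ between forms is always the inclusion of an orthogonal summand. We write $f^\perp$ for its complement. For maps $f,h:R^n\to V$, we write $\langle f,h\rangle\in M_n(R)$ for the matrix of pairings.

**Lemma 3.1.** Let $R$ be archimedean and let $f:R^{0,n}\to V$ be isometric. Write $\bar V=V_+\oplus V_-$ and $\bar f=(f_+,f_-)$. Then $f^\perp$ is Euclidean if and only if $f_-:C^n\to V_-$ is invertible.

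*Proof.* We first show that a form $P$ is Euclidean if and only if $\bar P$ is positive. Necessity is clear. Conversely, write $P=eR^k$ with $e$ idempotent, and write $\langle e\xi,e\eta\rangle=\xi^*b\eta$. Put $a=b+(1-e)^*(1-e)$. Over $C$, this matrix represents the orthogonal sum of $\bar P$ and the Hilbert module $(1-\bar e)C^k$. So $\bar a>0$, and $a=x^*x$ by (P). The restriction of $x$ embeds $P$ isometrically in some $R^{m,0}$.

Now $f_-^*f_-=1+f_+^*f_+$, with Hilbert module adjoints. If $f_-$ is invertible, then $T=f_+f_-^{-1}$ has norm less than $1$. The complement of $\bar f$ is $\{(\xi,T^*\xi)\}$, with positive form $1-TT^*$.

If $f_-$ is not invertible, then $\ker f_-^*\ne0$, because $f_-^*f_-$ is invertible. This kernel is a negative submodule of the complement. ∎

For an automorphism $g$ of the form $R^{n,n}$, let $g_{--}$ be its lower right block. By Lemma 3.1, $\bar g_{--}$ is invertible.

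**Theorem 3.2.** For every archimedean $R$ there is a natural exact sequence
$$K_1(C)\xrightarrow{\partial}U(R)\xrightarrow{\iota_+}GW(R)\xrightarrow{\sigma_-}K_0(C).$$
The kernel of $\partial$ consists of the classes $[\bar g_{--}]$ with $g\in\operatorname{Aut}(R^{n,n})$ and $n\ge1$.

*Proof.* A *frame* is an isometric map $f=(x;y):R^{0,n}\to R^{m,n}$ with $\bar y\in GL_n(C)$. Here we write columns as rows, and the semicolon precedes the negative coordinates. Thus $y^*y-x^*x=1_n$. By Lemma 3.1 we can define
$$[f]=[f^\perp]-[R^{m,0}]\in U(R).$$
This class is additive under block sums and is unchanged by inserting zero rows in $x$. We shall show that it depends only on $[\bar y]\in K_1(C)$.

*Step 1: reflections.* Suppose $f,h:R^{0,n}\to V$ are isometric and $\langle f,h\rangle=-t1_n$ for a real $t>1$. Put $\delta=f-h$. Then $\langle\delta,\delta\rangle=2(t-1)$ and $\langle\delta,f\rangle=t-1$. The reflection
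$$v\mapsto v-(t-1)^{-1}\delta\langle\delta,v\rangle$$
is an automorphism of $V$ taking $f$ to $h$. Hence $f^\perp\cong h^\perp$.

Call a frame *special* if it has the form $(x,1_n;y)$. For any frame $(x;y)$, the frames $(x,0;y)$ and $(\sqrt2x,1_n;\sqrt2y)$ have pairing $-\sqrt2$. So it suffices to consider special frames.

*Step 2: nearby frames.* Take two special frames with $\|\bar y-\bar y'\|<1$. Insert zero rows so that they become
$$f=(x,1,0,0,0;y),\qquad f'=(0,0,x',1,0;y').$$
The size of the fifth block will be chosen below. For $b\in M_n(R)$ put
$$k=(0,\ y^*b-1,\ 0,\ y'^*b-1,\ 0;\ b).$$
Then $\langle f,k\rangle=\langle f',k\rangle=-1$.

Over $C$, the choice $b=(\bar y^*)^{-1}$ would give
$$\langle k,k\rangle=b^*\big((\bar y'-\bar y)(\bar y'-\bar y)^*-1\big)b<0.$$
By density we can choose $b\in M_n(R)$ so that $\langle k,k\rangle$ is still negative and invertible over $C$. For large $t>1$, (P) gives $-1-t^2\langle k,k\rangle=z^*z$. Then
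$$h=tk+(0,0,0,0,z;0)$$
is isometric, and $\langle f,h\rangle=\langle f',h\rangle=-t$. Step 1 gives $[f]=[f']$.

*Step 3: definition of $\partial$.* Let $\Omega$ be the open set $\{w\in GL_n(C):w^*w>2\}$. By (P), every $y\in M_n(R)$ with $\bar y\in\Omega$ occurs in a special frame.

Suppose two special frames have $\bar y$ and $\bar y'$ in the same component of $GL_n(C)$. Both satisfy $w^*w\ge2$. By rescaling a path, we can join them by a path whose interior lies in $\Omega$. Subdivide it finely and approximate the interior subdivision points by matrices over $R$. Step 2 then shows that the two frames have the same class.

Every class in $K_1(C)$ comes from a frame, and the frame with $m=0$ and $y=1$ has class $0$. Hence $\partial[\bar y]=[f]$ is a well-defined natural homomorphism.

*Step 4: exactness at $GW(R)$.* Clearly $\sigma_-\iota_+=0$. Suppose $\sigma_-([V]-[R^{n,n}])=0$. After adding some $R^{k,k}$, we may assume $V_-\cong C^n$. Approximate an isomorphism $C^n\to V_-\subset\bar V$ by a map $w:R^n\to V$. After multiplying $w$ by a large scalar, (P) gives $-1-\langle w,w\rangle=x^*x$.

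The map $f=(x,w):R^{0,n}\to R^{m,0}\oplus V$ is isometric, and $f^\perp$ is Euclidean by Lemma 3.1. Therefore
$$[V]-[R^{n,n}]=[f^\perp]-[R^{m+n,0}]$$
lies in the image of $\iota_+$.

*Step 5: exactness at $U(R)$.* For a frame, $f^\perp\oplus R^{0,n}\cong R^{m,n}$, so $\iota_+\partial=0$. Conversely, suppose $\iota_+([P]-[R^{m,0}])=0$. Then $P\oplus R^{n,n}\cong R^{m+n,n}$ for some $n$. The restriction of this isometry to $R^{0,n}$ has Euclidean complement $P\oplus R^{n,0}$. By Lemma 3.1 it is a frame, and its class is $[P]-[R^{m,0}]$.

*Step 6: the kernel of $\partial$.* We have $[f]=0$ exactly when $f^\perp\cong R^{m,0}$ after inserting zero rows. This means that $f$ extends to an automorphism $g$ of $R^{m,n}$ with $g_{--}=y$. Adding identity blocks makes $m=n$. ∎

**Proof of Theorem A.** Put $R=A_s[\Gamma]^+$ and $J=A_s\rtimes\Gamma$. Each $au_g$ is bounded, because $\|a\|^2-(au_g)^*(au_g)$ is a square in $A_s^+$. So $R$ is archimedean, with enveloping algebra $J^+$. Split off the scalars in Theorem 3.2 and use Proposition 2.3. This gives an exact sequence
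$$K_1(J)\xrightarrow{\partial}K_0^{fin}(\Gamma;A)\to G_0(\Gamma;A)\to K_0(J).$$
Let $\theta:K_1(J)\cong K_0(SJ)$ be the index map of the cone extension. We claim that
$$\theta(\ker\partial)=\sigma_-\big(G_0(\Gamma;SA)\big).\tag{5}$$
Given (5), the sequences for $A,SA,S^2A,\dots$ splice together and the theorem follows.

In the description of $\ker\partial$ we may take $g$ with scalar part $1$, since the Lie group $U(n,n)$ is connected. Put $CA=C_0((0,1],A)$. Consider automorphisms $W$ of the standard form of signature $(N,N)$ over $(CA)_s[\Gamma]^+$ that have scalar part $1$ and endpoint $W(1)=g\oplus g'$, where $g\in\operatorname{Aut}(R^{n,n})$. Let $e$ be the projection onto the first summand, of signature $(n,n)$. Each such $W$ defines
$$\xi_W=[WeW^{-1}]-[e]\in G_0(\Gamma;SA).$$

Every $g$ with scalar part $1$ occurs, by the rotation path from $1$ to $g\oplus g^{-1}$. Every element of $G_0(\Gamma;SA)$ is some $\xi_W$, by Lemma 2.1(b) and the vanishing of $G_0(\Gamma;CA)$. So it remains to show that $\sigma_-\xi_W=\theta[\bar g_{--}]$.

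Pass to C\*-completions and let $\varepsilon$ be the matrix of the form. From $W^*\varepsilon W=\varepsilon$ we get $\varepsilon|W|^t\varepsilon=|W|^{-t}$. Hence $W|W|^{-t}$, for $0\le t\le1$, is a homotopy through automorphisms of the same kind. It ends at an ordinary unitary commuting with $\varepsilon$, say $W_+\oplus W_-$. The homotopy changes neither side of the desired equation. For $W_+\oplus W_-$, the equation is the definition of the index map. ∎

## 4. Virtually cyclic groups times $\mathbb Z^d$

Let $F$ be $K_0$ or $GW$, and let $\Lambda$ be a countable group. For a local $\Lambda$-algebra $I$, put
$$\bar F_n^\Lambda(I)=F\big((S^n\bar I)_s\rtimes\Lambda\big).$$
By (3), this is one or two copies of $K_n(\bar I\rtimes\Lambda)$. The comparison map $F_n^\Lambda\to\bar F_n^\Lambda$ respects long exact sequences. Call $I$ *good* if this map is bijective for all $n\ge0$.

For a subgroup $H$ and an $H$-C\*-algebra $B$, let $\operatorname{ind}_H^\Lambda B\subset\operatorname{Ind}_H^\Lambda B$ consist of the elements with finite support in $\Lambda/H$. Its algebraic crossed product is the algebra of finite matrices over $B[H]$, indexed by $\Lambda/H$. The completion of that algebra is $\mathcal K(\ell^2(\Lambda/H))\otimes(B\rtimes H)$. So Lemma 2.1(a) gives:

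**(G)** If $B$ is good for $H$, then $\operatorname{ind}_H^\Lambda B$ is good for $\Lambda$. Countable algebraic direct sums of good algebras are good.

For $F=K_0$, the next result is a special case of [CT]. We follow their idea of factoring through compactly supported functions.

**Proposition 4.1.** Let $\Lambda=\Delta\times\mathbb Z^d$ with $\Delta$ virtually cyclic. Then every separable $\Lambda$-C\*-algebra $A$ is good.

*Proof.* Surjectivity follows from (K4), Proposition 2.3 and (4). By periodicity, it suffices to prove injectivity in large degrees.

We use induction on the Hirsch length. Finite groups are immediate. Otherwise we may assume $\Delta$ is infinite. It then maps with finite kernel onto $\mathbb Z$ or onto the infinite dihedral group. So $\Lambda$ acts on $\mathbb R$, either by integer translations or through the group generated by the reflections in $0$ and $1$. The stabilizers are products of a finite group and $\mathbb Z^d$, so the induction hypothesis applies to them.

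Let $I=C_c(\mathbb R,A)$. Restriction to the integers gives an extension with algebraic direct sums
$$0\to\bigoplus_{\text{edges}}SA\to I\to\bigoplus_{\text{vertices}}A\to0.$$
The outer terms are good by (G). Hence the comparison map for $I$ is bijective for $n\ge1$.

*The translation case.* Let $E$ consist of the continuous functions $\mathbb R\to A$ that vanish near $-\infty$ and are constant near $+\infty$. It is an extension of $A$ by $I$. Its completion is weakly contractible, and so is zero in $KK^\Lambda$. The boundary map of the completed extension is therefore bijective. It factors as
$$F_{n+1}^\Lambda(A)\to F_n^\Lambda(I)\to F_n^\Lambda(\bar I).$$
Thus the first arrow is injective. For $n\ge1$, its composite with $F_n^\Lambda(I)\cong\bar F_n^\Lambda(I)$ is injective as well. This composite factors through $\bar F_{n+1}^\Lambda(A)$, which proves the claim.

*The dihedral case.* Let $E$ consist of the continuous functions $\mathbb R\to A$ that are constant near each end. Let $\Lambda_0$ be the subgroup preserving orientation. Then $E/I=\operatorname{ind}_{\Lambda_0}^\Lambda A$ is good, by the translation case. So the comparison map for $E$ is bijective for $n\ge2$.

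The inclusion of constants $A\to\bar E=C([-\infty,\infty],A)$ is an equivariant homotopy equivalence for each finite subgroup. By (K4) it is a $KK^\Lambda$-equivalence. Hence
$$F_n^\Lambda(A)\to F_n^\Lambda(E)\cong\bar F_n^\Lambda(E)$$
is injective for $n\ge2$. This map factors through $\bar F_n^\Lambda(A)$. ∎

## 5. Proof of Theorem B

Let $R$ be a unital \*-algebra with $\Gamma$-action. There are spectra over the orbit category, natural in $R$, whose homotopy groups at $\Gamma/H$ are the algebraic groups $K_*(R[H])$ and $L_*^{\langle-\infty\rangle}(R[H])$. For a Farrell–Jones group, the associated equivariant homology of the classifying space for virtually cyclic subgroups maps isomorphically to $K_*(R[\Gamma])$ and $L_*^{\langle-\infty\rangle}(R[\Gamma])$, respectively [BR, BL1].

We need three classical facts about a unital \*-algebra $T$ [Ba, Ra1, Ra2]. The L-groups are 4-periodic, $L^{\langle0\rangle}$ is projective L-theory, and $L^{\langle-\infty\rangle}=\varinjlim_dL^{\langle-d\rangle}$.

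**(L1)** The group $K_{-d}(T)$ is a natural direct summand of $K_0(T[\mathbb Z^d])$. The group $L_{-d}^{\langle-d\rangle}(T)$ is a natural direct summand of $L_0^{\langle0\rangle}(T[\mathbb Z^d])$.

**(L2)** For $j<0$ there is a natural Rothenberg exact sequence
$$\cdots\to L_n^{\langle j+1\rangle}(T)\to L_n^{\langle j\rangle}(T)\to\hat H^n(\mathbb Z/2;K_j(T))\to\cdots$$

**(L3)** There is a natural exact sequence
$$L_1^{\langle0\rangle}(T)\to K_0(T)/\{x-x^*\}\to GW(T)\to L_0^{\langle0\rangle}(T)\to0.$$
The middle map takes a module to its hyperbolic form. The first takes a formation to the difference of its two lagrangians. Exactness at the second term holds because two modules have isometric hyperbolic forms exactly when they occur as lagrangians of one form.

The next proposition is a degree zero version of the principle that Farrell–Jones in K- and L-theory controls Grothendieck–Witt theory. See [C+] for the general principle.

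**Proposition 5.1.** Let $\Gamma$ be a Farrell–Jones group and let $\phi:R\to R'$ be an equivariant \*-homomorphism. Suppose that
$$R[\Delta\times\mathbb Z^d]\to R'[\Delta\times\mathbb Z^d]$$
is bijective on $K_0$ and $GW$ for all virtually cyclic $\Delta\le\Gamma$ and all $d\ge0$, where $\mathbb Z^d$ acts trivially. Then $GW(R[\Gamma])\to GW(R'[\Gamma])$ is bijective.

*Proof.* By split exactness we may unitize $R$, $R'$ and $\phi$.

By (L1), the map $R[\Delta]\to R'[\Delta]$ is bijective on $K_j$ for $j\le0$. By (L3) and (L1), it is bijective on $L_{-d}^{\langle-d\rangle}$ for every $d$. For fixed $n$, the integers $d\equiv-n\pmod4$ are cofinal. So it is bijective on $L_n^{\langle-\infty\rangle}$ for every $n$.

Equivariant homology in degrees $\le0$ depends only on the truncation of the coefficient spectrum to degrees $\le0$. The Farrell–Jones isomorphisms therefore show that $T=R[\Gamma]\to T'=R'[\Gamma]$ is bijective on $K_j$ for $j\le0$ and on $L_*^{\langle-\infty\rangle}$.

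Let $\phi_j$ be the induced map on $L_*^{\langle j\rangle}$. The Tate groups in (L2) are mapped isomorphically. So for $j<0$ there is a long exact sequence
$$\cdots\to L_n^{\langle j+1\rangle}(T)\to L_n^{\langle j+1\rangle}(T')\oplus L_n^{\langle j\rangle}(T)\to L_n^{\langle j\rangle}(T')\to\cdots$$
It shows that $\operatorname{coker}\phi_{j+1}\to\operatorname{coker}\phi_j$ is injective. The colimit of these cokernels is zero, so all $\phi_j$ with $j\le0$ are onto.

The boundary maps in the sequence then vanish, so $\ker\phi_{j+1}\to\ker\phi_j$ is injective. The colimit of these kernels is also zero. Thus $\phi_0$ is bijective. Now apply the five lemma to (L3). ∎

**Proof of Theorem B(1).** Consider the following inclusions $I\subset B$ of a local $\Gamma$-algebra in a $\Gamma$-C\*-algebra:

- (i) $0\subset B$, with $B$ weakly contractible;
- (ii) a countable algebraic direct sum of $\Gamma$-C\*-algebras inside its completion;
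- (iii) $\operatorname{ind}_H^\Gamma B_0\subset\operatorname{Ind}_H^\Gamma B_0$, with $H$ finite.

Let $\Lambda=\Delta\times\mathbb Z^d$ with $\Delta\le\Gamma$ virtually cyclic. In each case, $I$ and $B$ are good for $\Lambda$, by Proposition 4.1 and (G). In case (iii), decompose $\Gamma/H$ into $\Delta$-orbits. This writes $I$ as an algebraic direct sum of algebras induced from groups $H'\times\mathbb Z^d$ with $H'$ finite.

In each case, $K_*(\bar I\rtimes\Lambda)\to K_*(B\rtimes\Lambda)$ is also bijective. In (i) this follows from (K4), and in the other cases $\bar I=B$. So Proposition 5.1 applies to $(S^nI)_s\to(S^nB)_s$, and gives
$$GW_n^\Gamma(I)\cong G_n(\Gamma;B).$$

By case (i), $G_*$ vanishes on weakly contractible algebras, so $\alpha$ is bijective on them. By case (ii), $G_*$ preserves countable direct sums.

In case (iii), $I$ is good for $\Gamma$ by (G), so $(\sigma_+,\sigma_-)$ is bijective for $B$. Since $\mu$ is bijective for $B$, equation (4) shows that $\alpha$ is too.

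The algebras for which $\alpha$ is bijective therefore form a localizing subcategory containing $\langle CI\rangle$ and all weakly contractible algebras. By (K3), it is all of $KK^\Gamma$. ∎

**Proof of Theorem B(2)–(4).** Write $\alpha^{-1}\iota_+=(\tau_+,\tau_-)$. Then $\tau_+\kappa=\mathrm{id}$ and $\tau_-\kappa=0$. Put $X_*=\ker\tau_+$. By (4), Theorem A becomes
$$\cdots\to K_{n+1}(A\rtimes\Gamma)\xrightarrow{\partial}K_n^{fin}\xrightarrow{(\tau_+,\tau_-)}K_n^{top}\oplus K_n^{top}\xrightarrow{(0,\mu)}K_n(A\rtimes\Gamma)\to\cdots$$
Splitting off the first copy of $K_n^{top}$ gives the sequence in part 2. Part 3 follows at once.

We have $c=\sigma_+\iota_+=\mu\tau_+$, so the forgetful map vanishes on $X_*$.

The functor $X_*$ is homological, since it is a natural summand of the functor in (1). By the exact sequence, it vanishes on $\mathsf P\otimes A$. Since $K_*^{top}$ vanishes on $\mathsf N\otimes A$, we obtain
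$$X_n(A)\cong X_n(\mathsf N\otimes A)\cong K_{n+1}((\mathsf N\otimes A)\rtimes\Gamma).$$

Finally, suppose $\mu_r$ is bijective. Then $\mu$ is injective and $\lambda_*$ is onto in both degrees. In degree $n+1$ this gives
$$X_n\cong\operatorname{coker}\mu\cong\ker\lambda_*\cong K_{n+1}(\ker\lambda),$$
which proves part 4. ∎

## 6. Proof of Corollary C

Let $Q$ be the given infinite quotient of $\Gamma$. It is a Farrell–Jones group, and its reduced assembly map is injective [KS, GHW].

Let $\pi$ be a finite-dimensional irreducible unitary representation of $Q$. By property (T), it determines a matrix algebra direct summand of $C^*(\Gamma)$, which maps isomorphically onto a direct summand of $C^*(Q)$ [Va]. Choose a minimal projection $q_\pi$ in this summand.

The classes $[q_\pi]\in K_0(C^*(Q))$ are linearly independent, as one sees by applying the representations $\pi$. They vanish in $K_0(C_r^*(Q))$, because the regular representation of an infinite group has no nonzero finite-dimensional subrepresentation. Since $\mu_r$ is injective, no nonzero integral combination of them lies in the image of $\mu$. By Theorem B(2), the classes $\partial[q_\pi]$ are linearly independent in
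$$K_1^{fin}(Q;\mathbb C)/\operatorname{im}\kappa.$$

The homomorphism $\Gamma\to Q$ induces a map on finite K-theory, which commutes with $\partial$ by the naturality in Theorem 3.2. It also preserves strongly finite cycles, since each component of the image of a projection is a sum of images of its components. So the classes $\partial[q_\pi]$ are already linearly independent modulo $\operatorname{im}\kappa$ for $\Gamma$.

The trivial representation always gives one such class. If $Q$ is linear, then it is residually finite, being finitely generated. It then has infinitely many inequivalent representations $\pi$ as above.

For the last assertion, let $\Gamma'=SL_3(\mathbb Z)\times\mathbb Z$, which embeds in $GL_5(\mathbb Z)$. Let $q$ be the Kazhdan projection of the first factor and let $z$ generate the second. The unitary $u=qz+1-q$ has nonzero class in $K_1(C^*(\Gamma'))$, since it maps to $z\in C^*(\mathbb Z)$. It maps to $1$ in the reduced algebra. As above, $\partial[u]\notin\operatorname{im}\kappa$.

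By naturality, $\partial[u]$ can be computed from Theorem 3.2 for the archimedean algebra $\mathbb C[\Gamma']$. It therefore has the form $[p]-[1_m]$, with $p$ a projection in a matrix algebra over $\mathbb C[\Gamma']$. Since $1_m$ is strongly finite, $[p]$ has no strongly finite representative. ∎
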